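\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Circular deletion codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study codes which correct one deletion in a circular word read from an
unknown starting point. We prove that the largest binary code of length~$n$
has $(1+o(1))2^n/n^2$ elements, so that the sphere-packing bound is
asymptotically attained. Over larger alphabets we obtain the best known
constants for ordinary words. For circular permutations of $n$ symbols the
largest code has $(1-o(1))(n-2)!$ elements, and perfect codes exist when $n-1$
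is prime.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the correction of a deletion in a word which has
no distinguished first letter. For ordinary words the problem is classical.
Let $A_q(n)$ be the largest size of a code of length~$n$ over $q$ letters
correcting one deletion. Levenshtein~\cite{L1} showed that the binary words with
a given value of the Varshamov--Tenengolts checksum $\sum_k kx_k$ modulo $n+1$
(cf.~\cite{VT,S}) form such a code, and deduced that $A_2(n)\sim 2^n/n$. The
largest of these codes is now known to be optimal up to an exponentially small
relative error~\cite{CVV}. The same checksum, applied to the sequence of
descents, is the major index. It yields the bound $A_q(n)\ge q^n/(qn)$ of
Tenengolts~\cite{T} and the perfect permutation codes of~\cite{L2}. The best
known upper bound is $(1+o(1))q^n/((q-1)n)$ (cf.~\cite{T,KK}).

Many carriers of information, plasmids for instance, are circular and are read
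from an arbitrary point. With this motivation Narayanan and Ren~\cite{NR}
studied the reconstruction of a circular word from many copies with random
deletions. Codes of circular permutations were considered in~\cite{BE} for a
different metric. Let $N_q(n)$ be the largest number of necklaces of
length~$n$ over $q$ letters, no two of which give the same necklace after one
deletion from each. A packing argument suggests that $N_2(n)\sim2^n/n^2$, that
is, the loss of the starting point should cost a factor~$n$ and nothing more.
To our knowledge, this circular form of Levenshtein's problem has not been
treated before.

The classical codes do not solve it. For example, $10001$ and $01010$ have the
same checksum modulo~$6$ and represent different necklaces, but both give the
necklace $0011$ after a deletion. One can try to cut each necklace at a
canonical place and compute the checksum from there. However, some deletions
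move the cut, and the Varshamov--Tenengolts codes are perfect, so no value of
the checksum is left to record such an event. The difficulty is to provide for
these deletions while losing only a factor $1+o(1)$.

We proceed as follows. Section~\ref{P} fixes the notation and contains the
upper bound (Proposition~\ref{P6}). In Section~\ref{R} we cut a necklace at
the window of length about $n^{1/6}$ which contains the most zeros. For all
but a small proportion of necklaces, a deletion followed by an insertion moves
this cut only slightly, and does not affect it unless one of the two occurs
nearby (Proposition~\ref{R1} and Lemma~\ref{R4}). Selecting an extremal window
is a familiar way to synchronize words (cf.~\cite{SWA}). Our estimate of its
stability adapts an argument of Kane~\cite{K}.

Section~\ref{C} contains our main result, Theorem~\ref{main}, which gives
$$
N_2(n)=\bigl(1+O(n^{-1/12}\log^3n)\bigr)\,\frac{2^n}{n^2}.
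$$
The construction uses a checksum whose weights grow steeply on a bounded
number of short arcs, one of them around the cut. This increases the modulus
by only $o(n)$. The arcs are placed so that a deletion which disturbs the cut
can be confused only with a deletion in one of them. Such coincidences are few,
and we remove them by adding a random function of the letters near the cut and
discarding some necklaces. Random hashing of subwords followed by discarding
was used for ordinary deletion codes in~\cite{E}. For $q\ge3$ we obtain the
two bounds quoted above for $A_q(n)$, divided by~$n$. The factor $q/(q-1)$
between them remains, as it does for ordinary words.

In the last section we turn to circular permutations. Theorem~\ref{perm}
shows that the packing bound $(n-2)!$ is asymptotically attained, and that it
is attained exactly if $n-1$ is prime.

\section{Preliminaries}\label{P}

Until Section~\ref{S} we fix $q\ge2$ and the alphabet $\{0,\dots,q-1\}$. The
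integer $n$ is assumed to be large, logarithms are natural, and implied
constants depend only on~$q$. Intervals consist of integers. We set
$$
\|k\|=\dist(k,n\Z),\qquad m=\lceil n^{1/6}\rceil .
$$
We shall use the bounded differences inequality~\cite{M}: if a function $f$ of
$t$ independent random variables changes by at most $c$ when one of them is
changed, then
\begin{equation}\label{bd}
\Pr\bigl(|f-\E f|\ge\lambda\bigr)\le2\exp\bigl(-2\lambda^2/(tc^2)\bigr).
\end{equation}

\subsection{}\label{P1}
By a \emph{word} we mean a sequence of letters $x=(x_k)_{k\in\Z}$ with
$x_{k+n}=x_k$. The rotation $\rho$ is defined by $(\rho x)_k=x_{k+1}$, and the
orbit $[x]$ of $x$ under $\rho$ is a \emph{necklace}. The necklaces of length
$n-1$ represented by the strings $x_{i+1}\cdots x_{i+n-1}$, $i\in\Z$, are the
\emph{descendants} of~$[x]$. Two necklaces are \emph{confusable} if they are
distinct and have a common descendant. A \emph{code} is a set of necklaces, no
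two of which are confusable, and $N_q(n)$ is the largest size of a code.

\subsection{}\label{P2}
Given a word $x$, integers $i\le j<i+n$ and a letter $z$, define the word
$x^{i,j,z}$ by
$$
(x^{i,j,z})_k=\begin{cases}
x_{k+1},& i\le k<j,\\
z,& k=j,\\
x_k,& j<k<i+n.
\end{cases}
$$

\begin{lem}
If $[x]$ and $[x']$ are confusable, then $[x']=[x^{i,j,z}]$ for some letter
$z$ and some $i\le j\le i+n-2$.
\end{lem}

\begin{proof}
Let $x_{i+1}\cdots x_{i+n-1}$ represent a common descendant. Then $[x']$ is
obtained by inserting a letter $z$ before one of these letters, say
before~$x_{j+1}$.
\end{proof}

\subsection{}\label{P3}
For letters $u,v$ define $\sigma(u,v)\in\{0,1\}$ as follows. If $q=2$, then
$\sigma(u,v)=u$. If $q\ge3$, then $\sigma(u,v)=1$ if and only if $u>v$
(cf.~\cite{T}). In both cases $\sigma(u,v)$ equals $\sigma(u,z)$ or
$\sigma(z,v)$, for every letter $z$. Equivalently,
\begin{equation}\label{sig}
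\sigma(u,z)+\sigma(z,v)-\sigma(u,v)\in\{0,1\}.
\end{equation}
The \emph{signature} of a word, or of a finite string, is the sequence
$b_k=b_k(x)=\sigma(x_k,x_{k+1})$. Thus deleting an interior letter of a string
deletes one bit of its signature.

For a uniformly random word the mean of $b_k$ is $\theta=a/r$, where
$(a,r)=(1,2)$ if $q=2$ and $(a,r)=(q-1,2q)$ if $q\ge3$.

\subsection{}\label{P4}
The next lemma is Levenshtein's argument~\cite{L1}, written for arbitrary
increasing weights.

\begin{lem}
Let $0<W_s<\dots<W_t$. If $b_s\cdots b_t$ and $b'_s\cdots b'_t$ are distinct
binary strings which become equal after one deletion from each, then
$$
0<\Bigl|\sum_{k=s}^tW_k(b'_k-b_k)\Bigr|\le W_t .
$$
\end{lem}

\begin{proof}
By symmetry we may assume that the deleted bits are $c=b_i$ and $c'=b'_j$ with
$i\le j$. The sum then equals $c'W_j-cW_i-T$, where
$$
T=\sum_{k=i+1}^j(W_k-W_{k-1})b_k,\qquad 0\le T\le W_j-W_i .
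$$
If $c\ne c'$, its absolute value lies between $W_i$ and $W_j$. If $c=c'$, its
absolute value is at most $W_j-W_i$, and it vanishes only if
$b_i=\dots=b_j=c$. In that case the two strings would be equal.
\end{proof}

\subsection{}\label{P5}
Call a word $x$ \emph{regular} if it has the following properties, all of which
are invariant under rotation.
\begin{enumerate}
\item[(R1)] If $x_k\cdots x_{k+m-1}=x_l\cdots x_{l+m-1}$, then
$k\equiv l\pmod n$.
\item[(R2)] $\bigl|\sum_{k\in J}(b_k-\theta)\bigr|\le\sqrt{|J|}\,\log n$ for
every interval $J$ with $|J|\le n$.
\item[(R3)] At least $(1-1/q)n-\sqrt n\log n$ of the integers $k\in[1,n]$
satisfy $x_k\ne x_{k+1}$.
\end{enumerate}

\begin{lem}
A uniformly random word is regular with probability $1-O(n^{-3})$.
\end{lem}

\begin{proof}
Let $k\not\equiv l\pmod n$. The $m$ pairs $\{k+t,l+t\}$, $0\le t<m$, are the
edges of a forest on $\Z/n\Z$, because $m$ consecutive residues cannot contain
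a coset of a non-zero subgroup. The equality in (R1) therefore has probability
$q^{-m}$, and (R1) fails with probability at most $n^2q^{-m}$. By~\eqref{bd}
with $c=2$, each of the $O(n^2)$ inequalities in (R2) and (R3) fails with
probability at most $2\exp(-\frac14\log^2n)$.
\end{proof}

\subsection{}\label{P6}
We can now prove the packing bound.

\begin{prop}
$\displaystyle N_q(n)\le\bigl(1+O(n^{-1/2}\log n)\bigr)\frac{q^n}{(q-1)n^2}$.
\end{prop}

\begin{proof}
Let $x$ be regular and suppose that deleting $x_i$ and deleting $x_j$ give the
same descendant, where $i<j\le i+n/2$. Set $v=x_{j+1}\cdots x_{i+n-1}$. The
strings
$$
y=v\,x_{i+1}\cdots x_j,\qquad y'=v\,x_i\cdots x_{j-1}
$$
are rotations of each other. An occurrence of $v$ in $y$, read cyclically,
passes at most once over the gap left by $x_i$. Since $v$ has at least $2m$
letters, either the first $m$ or the last $m$ letters of this occurrence are
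consecutive in~$x$. By (R1), the occurrence must be the initial one. Hence
$y=y'$ and $x_i=\dots=x_j$.

It follows that the positions counted in (R3) give distinct descendants, so a
regular necklace has at least $(1-1/q)n-\sqrt n\log n$ of them. There are
$q^{n-1}/(n-1)+O(q^{n/2})$ necklaces of length $n-1$, and by Lemma~\ref{P5}
there are $O(q^n/n^3)$ irregular necklaces of length~$n$. The bound follows.
\end{proof}

\section{Choosing a starting point}\label{R}

\subsection{}\label{R1}
Given a word $x$, set $\xi_k=1$ if $x_k=0$ and $\xi_k=0$ otherwise. The
interval $[p,p+m-1]$ will be called the \emph{window} at $p$. Put
$$
s_p(x)=\sum_{k=p}^{p+m-1}\xi_k,\qquad S(x)=\max_ps_p(x),
$$
and call $p$ a \emph{peak} of $x$ if $s_p(x)=S(x)$.

\begin{defn}
A word $x$ is \emph{stable} if $\|p-p'\|\le3m$ whenever $p$ is a peak and
$s_{p'}(x)\ge S(x)-4$. It is \emph{rooted} if it is stable, $0$ is a peak, and
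all peaks lie in $[0,3m]+n\Z$. The \emph{head} of a rooted word is the string
$u(x)=x_{-2m}\cdots x_{2m}$.
\end{defn}

Modulo $n$, the peaks of a stable word lie in an arc of length at most $3m$.
Rotating the first of them to $0$, we see that a stable word has exactly one
rooted rotation.

\begin{prop}
A uniformly random word is stable with probability
$1-O(n^{-1/12}\sqrt{\log n})$.
\end{prop}

The proof occupies the next two subsections. It uses only that the $\xi_k$,
$k\in\Z/n\Z$, are independent with mean $1/q$.

\subsection{}\label{R2}
For a non-empty set $P\subset\Z/n\Z$, let $S_P=\max_{p\in P}s_p$. The upper
estimate in the following proof is the telescoping argument of~\cite{K}.

\begin{lem}
Uniformly in $P$ and $t\in\Z$, we have
$\Pr(S_P=t)=O\bigl(\sqrt{(\log n)/m}\,\bigr)$.
\end{lem}

\begin{proof}
If $t>3m/4$, the probability is at most $2ne^{-m/8}$ by~\eqref{bd}. Assume
that $t\le3m/4$. Let $f$ be the indicator of the event $S_P>t$ and put
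$$
\eta_k=\xi_k-1/q,\qquad I=\sum_{k\in\Z/n\Z}\E(f\eta_k).
$$
For any function $g$ of the $\xi_l$,
\begin{equation}\label{infl}
\E(g\eta_k)=\tfrac1q\bigl(1-\tfrac1q\bigr)
\E\bigl(g|_{\xi_k=1}-g|_{\xi_k=0}\bigr).
\end{equation}
As $f$ is non-decreasing, $q\E(f\eta_k)$ is the probability that $\xi_k=0$ and
that changing $\xi_k$ to $1$ changes~$f$. When $S_P=t$, this happens for the
$m-t$ positions with $\xi_k=0$ in any window at which $S_P$ is attained.
Therefore
$$
qI\ge\tfrac m4\Pr(S_P=t).
$$

Now order $P$ arbitrarily and let $g_p$ be the indicator of the event that $p$
is the first element of $P$ with $s_p>t$. Then $f=\sum_pg_p$. If $k$ is not in
the window at $p$, then $g_p$ is non-increasing in $\xi_k$, so
$\E(g_p\eta_k)\le0$ by~\eqref{infl}. Consequently
$$
I\le\sum_{p\in P}\E\bigl(g_p\,(s_p-m/q)\bigr)\le\E\max_p|s_p-m/q| .
$$
By~\eqref{bd}, this maximum exceeds $\sqrt{m\log n}$ with probability at most
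$2/n$, and it never exceeds~$m$. Thus $I=O(\sqrt{m\log n})$, which proves the
lemma.
\end{proof}

\subsection{}\label{R3}
\begin{proof}[Proof of Proposition~\ref{R1}]
Divide $\Z/n\Z$ into arcs, each with between $m$ and $2m$ elements. A window
meets at most two arcs, and if $\|p-p'\|>3m$, then no arc meets both the window
at $p$ and the window at~$p'$. Colour the arcs red or blue by fair coins,
independently of each other and of~$x$. Let $P$ (respectively, $P'$) be the set
of positions whose window is entirely red (respectively, blue). Consider the
event
$$
\mathcal A:\qquad P\ne\emptyset,\quad P'\ne\emptyset,\quad
0\le S_P-S_{P'}\le4 .
$$
Suppose that $x$ is not stable and let $p,p'$ violate the definition. With
probability at least $1/16$ the colouring has $p\in P$ and $p'\in P'$, and then
$\mathcal A$ holds. Hence $x$ is unstable with probability at most
$16\Pr(\mathcal A)$. For a fixed colouring $S_P$ and $S_{P'}$ are independent,
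so $\Pr(\mathcal A)=O(\sqrt{(\log n)/m})$ by Lemma~\ref{R2}.
\end{proof}

\subsection{}\label{R4}
The purpose of stability is the following.

\begin{lem}
Let $x$, $x'$ be rooted words and suppose that $x''=x^{i,j,z}$ is a rotation
of~$x'$.
\begin{enumerate}
\item[(i)] We have $x'=\rho^dx''$ for some $d$ with $|d|\le3m$.
\item[(ii)] If $\|i\|>5m$ and $\|j\|>5m$, then $u(x')=u(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
A window meets at most two of the intervals $[i,j]+tn$, $t\in\Z$. On its
intersection with one of them, $x''$ is obtained from $x$ by dropping the first
letter and appending a new last letter. Hence $|s_p(x'')-s_p(x)|\le2$ for
all~$p$. Write $x'=\rho^dx''$. Then $d$ is a peak of $x''$, so
$s_d(x)\ge S(x'')-2\ge S(x)-4$. Since $x$ is stable and $0$ is one of its
peaks, $\|d\|\le3m$. This proves~(i).

Under the assumption of (ii), there is $e\in\{0,1\}$ such that $x''_k=x_{k+e}$
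for all $|k|\le5m$. Setting $t=d+e$, we get
$$
x'_k=x_{k+t}\qquad\text{whenever }|k+d|\le5m .
$$
In particular $s_0(x')=s_t(x)$ and $s_{-t}(x')=s_0(x)$. It follows that
$S(x')=S(x)$, that $t$ is a peak of $x$, and that $-t$ is a peak of $x'$. Both
words are rooted and $|t|\le3m+1$, so $t=0$. Then $|d|\le1$, and $x'_k=x_k$
for $|k|<5m$.
\end{proof}

\section{Construction of the codes}\label{C}

\subsection{}\label{C1}
Set $\kappa=1$ if $q=2$ and $\kappa=q$ if $q\ge3$.

\begin{thm}\label{main}
For every fixed $q\ge2$,
$$
\bigl(1-O(n^{-1/12}\log^3n)\bigr)\frac{q^n}{\kappa n^2}\le N_q(n)\le
\bigl(1+O(n^{-1/2}\log n)\bigr)\frac{q^n}{(q-1)n^2}.
$$
In particular, $N_2(n)\sim2^n/n^2$.
\end{thm}

The upper bound is Proposition~\ref{P6}, and this section is devoted to the
lower bound. Let $X$ be the set of regular rooted words. Its elements represent
distinct necklaces, and by Lemma~\ref{P5} and Proposition~\ref{R1},
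\begin{equation}\label{sizeX}
|X|\ge\bigl(1-O(n^{-1/12}\sqrt{\log n})\bigr)\,q^n/n .
\end{equation}
We introduce the parameters
$$
H=\lceil n^{1/3}\log^3n\rceil,\qquad K=\lceil n^{7/12}\rceil,\qquad
\Delta=K\sqrt H\log n,\qquad\varepsilon=n^{-1/12}\log^3n .
$$
They satisfy
\begin{equation}\label{par}
KH/n=O(\varepsilon),\qquad mH/K=O(\varepsilon),\qquad
m\Delta=O\bigl(KH/\sqrt{\log n}\,\bigr).
\end{equation}

\subsection{}\label{C2}
Let $R=a(r-a)$, with $a$ and $r$ as in~\ref{P3}. Note that $R=1$ in the binary
case. Call $k\in\Z$ \emph{heavy} if $\dist(k,\frac nR\Z)\le H$. Set $w_k=K$ if
$k$ is heavy and $w_k=1$ otherwise, and define
$$
W_0=0,\qquad W_k-W_{k-1}=w_k\quad(k\in\Z),\qquad M=W_n .
$$
Then $W_{k+n}=W_k+M$ and
\begin{equation}\label{sizeM}
M=n+O(KH)=(1+O(\varepsilon))\,n .
\end{equation}

\begin{lem}
\begin{enumerate}
\item[(i)] If $k$ is not heavy, then $\dist(W_k,\frac MR\Z)\ge KH/2$.
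\item[(ii)] If $x$ is regular and $J$ is an interval with $|J|\le n$, then
$\sum_{k\in J}w_k(b_k-\theta)=O(\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n_t=\lfloor tn/R\rfloor$. Each interval $[n_t+1,n_{t+1}]$ has $n/R+O(1)$
elements, of which $2H+O(1)$ are heavy. The sums of the $w_k$ over these
intervals thus agree up to $O(K)$, and any $R$ consecutive sums add up to~$M$.
Hence $W_{n_t}=tM/R+O(K)$ for all~$t$. If $n_t<k<n_{t+1}$ and $k$ is not heavy,
then each of $[n_t+1,k]$ and $[k+1,n_{t+1}]$ contains at least $H-1$ heavy
integers. Therefore
$$
tM/R+KH-O(K)\le W_k\le(t+1)M/R-KH+O(K),
$$
which gives (i).

The heavy elements of $J$ form at most $R+1$ intervals, each with at most
$2H+1$ elements. Applying (R2) to these intervals and to $J$, we bound the sum
in (ii) by $O(K\sqrt H\log n+\sqrt n\log n)=O(\Delta)$.
\end{proof}

\subsection{}\label{C3}
Define the \emph{checksum} of a word by
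$$
F(x)=\sum_{k=1}^nW_k\,b_k(x)\in\Z/M\Z .
$$
The sum may be taken over any $n$ consecutive integers. For real numbers we
write $\alpha\equiv\beta+O(\gamma)$ if $\dist(\alpha-\beta,M\Z)=O(\gamma)$.

\begin{lem}
Let $x$ be regular.
\begin{enumerate}
\item[(i)] For all $d\in\Z$, we have
$F(\rho^dx)\equiv F(x)-d\theta M+O(|d|\Delta)$.
\item[(ii)] If $i<j\le i+n-2$ and $z$ is a letter, then there are
$c,c'\in\{0,1\}$ such that
$$
F(x^{i,j,z})\equiv F(x)+(c'-\theta)W_j-(c-\theta)W_i+O(\Delta).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $M$ we have $F(\rho x)=\sum_{k=1}^nW_{k-1}b_k=F(x)-\sum_{k=1}^nw_kb_k$.
The last sum is $\theta M+O(\Delta)$ by Lemma~\ref{C2}(ii). All rotations of
$x$ are regular, so (i) follows by iteration.

Let $b''$ be the signature of $x^{i,j,z}$. Then $b''_k=b_{k+1}$ for
$i\le k\le j-2$ and $b''_k=b_k$ for $j<k\le i+n-2$, while
$$
b''_{i-1}=\sigma(x_{i-1},x_{i+1}),\qquad b''_{j-1}=\sigma(x_j,z),\qquad
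b''_j=\sigma(z,x_{j+1}).
$$
By~\eqref{sig}, the numbers $c=b_{i-1}+b_i-b''_{i-1}$ and
$c'=b''_{j-1}+b''_j-b_j$ belong to $\{0,1\}$. The difference
$F(x^{i,j,z})-F(x)$ is represented by
\begin{align*}
\sum_{k=i-1}^jW_k(b''_k-b_k)
&=W_{i-1}(b''_{i-1}-b_{i-1})-W_ib_i-\sum_{k=i+1}^{j-1}w_kb_k\\
&\qquad+W_{j-1}b''_{j-1}+W_j(b''_j-b_j)\\
&=c'W_j-cW_i-\sum_{k=i+1}^{j-1}w_kb_k+O(K).
\end{align*}
By Lemma~\ref{C2}(ii), the remaining sum is $\theta(W_j-W_i)+O(\Delta)$.
\end{proof}

\subsection{}\label{C4}
Let $G(x)=\sum_{k=1}^nx_k\in\Z/\kappa\Z$, so that $G$ is trivial if $q=2$. We
first compare words with the same head.

\begin{lem}
Let $x,x'\in X$ represent confusable necklaces. If $u(x)=u(x')$, then
$(F(x),G(x))\ne(F(x'),G(x'))$.
\end{lem}

\begin{proof}
By Lemma~\ref{P2}, $x'=\rho^dx^{i,j,z}$ for some $d,i,j,z$. Thus
$$
x_k=x'_{k-d-1}\quad(i<k\le j),\qquad x_k=x'_{k-d}\quad(j<k<i+n).
$$
After removing at most one point, we can divide $[-2m,2m]$ into at most three
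intervals, on each of which one of these two formulae holds. One of the
intervals has at least $m$ elements, and on it we also have $x_k=x'_k$. By
(R1) for $x'$, either $d\equiv0$ or $d\equiv-1\pmod n$. In the first case
$x'=x^{i,j,z}$, and in the second case $x=(x')^{j+1,\,i+n,\,x_i}$.
Interchanging the words if necessary, we may assume that $x'=x^{i,j,z}$ with
$i\le j<i+n$.

This relation persists if we replace $i$ and $j$ by the first and the last
element of $[i,j]$ at which $x$ and $x'$ differ, and $z$ by the corresponding
letter $x'_j$. The heads are equal, so after a translation by a multiple of $n$
we have $2m<i<n-2m$. If $j\ge n-2m$, then $j>n+2m$, and $x_k=x'_k=x_{k+1}$ for
all $k\in[n-2m,n+2m]$, contrary to (R1). Hence $2\le i\le j\le n-1$.

Suppose that $F(x)=F(x')$ and $G(x)=G(x')$. On $[1,n]$ the signatures $b$, $b'$
of $x$, $x'$ can differ only in $[i-1,j]$. Their restrictions to this interval
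both give the signature of $x_{i-1}x_{i+1}\cdots x_{j+1}$ after one deletion
(cf.~\ref{P3}). Since $0<W_{i-1}$ and $W_j<M$, Lemma~\ref{P4} shows that
$b=b'$. If $q=2$, this means that $x=x'$, a contradiction.

If $q\ge3$, we conclude as in~\cite{T}. The equality $G(x)=G(x')$ gives
$z=x_i$. Then the equalities $b_k=b'_k$ for $i\le k<j$ read
$$
\sigma(x_i,x_{i+1})=\dots=\sigma(x_{j-1},x_j)=\sigma(x_j,x_i).
$$
The sequence $x_i,\dots,x_j,x_i$ is therefore monotone, hence constant. Again
$x=x'$.
\end{proof}

\subsection{}\label{C5}
Call $x,x'\in X$ \emph{rivals} if they represent confusable necklaces,
$u(x)\ne u(x')$, and $F(x')-F(x)$ is represented by an integer of absolute
value less than~$K$. The heavy arcs were chosen so as to make the next lemma
true.

\begin{lem}
Every $x\in X$ has $O(mH)$ rivals.
\end{lem}

\begin{proof}
Let $x'$ be a rival of $x$. By Lemmas~\ref{P2} and~\ref{R4},
$x'=\rho^dx^{i,j,z}$, where $i\le j\le i+n-2$, $|d|\le3m$, and at least one of
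$\|i\|$, $\|j\|$ is at most~$5m$. We claim that both $i$ and $j$ are heavy.
Since $5m\le H$, this is clear if $i=j$. If $i<j$, we apply
Lemma~\ref{C3}(ii) to $x$ and Lemma~\ref{C3}(i) to the regular word
$x^{i,j,z}$, and obtain
\begin{equation}\label{key}
(c'-\theta)W_j-(c-\theta)W_i-d\theta M\equiv O(m\Delta),\qquad
c,c'\in\{0,1\}.
\end{equation}

Suppose that $\|i\|\le5m$. Then $W_i$ is within $5mK$ of $M\Z$. As
$\theta=a/r$, both $(c-\theta)W_i$ and $d\theta M$ are within $5mK$ of
$\frac Mr\Z$. Multiplying~\eqref{key} by $r$, we get
$$
(c'r-a)W_j\equiv O(m\Delta).
$$
The coefficient $c'r-a$ is $-a$ or $r-a$, and so divides~$R$. Hence
$\dist(W_j,\frac MR\Z)=O(m\Delta)$. By~\eqref{par} this is less than $KH/2$, so
$j$ is heavy by Lemma~\ref{C2}(i). If $\|j\|\le5m$, the same argument shows
that $i$ is heavy. The claim is proved.

The rooted word $x'$ is determined by $x$, the letter $z$, and the residues of
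$i$ and $j$ modulo~$n$. By the claim, there are at most $2(10m+1)R(2H+1)$
possibilities for this pair of residues.
\end{proof}

\subsection{}\label{C6}
\begin{proof}[Proof of Theorem~\ref{main}]
For each string $u$ of length $4m+1$ choose $h(u)\in\{0,\dots,K-1\}$ uniformly
and independently. Give $x\in X$ the colour
$$
\bigl(F(x)+h(u(x)),\;G(x)\bigr)\in\Z/M\Z\times\Z/\kappa\Z .
$$
Let $x,x'\in X$ represent confusable necklaces. If $u(x)=u(x')$, their colours
differ by Lemma~\ref{C4}. If $u(x)\ne u(x')$, their colours can agree only if
they are rivals, and then, since $K\le M$, with probability at most $1/K$.

Discard every $x\in X$ which is confusable with an element of $X$ of the same
colour. By Lemma~\ref{C5} and~\eqref{par}, a given word is discarded with
probability $O(mH/K)=O(\varepsilon)$. So for some $h$ at least
$(1-O(\varepsilon))|X|$ words remain. The remaining words of any one colour
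represent a code, whence
$$
N_q(n)\ge(1-O(\varepsilon))\,\frac{|X|}{\kappa M}.
$$
The theorem now follows from~\eqref{sizeX} and~\eqref{sizeM}.
\end{proof}

\section{Codes of circular permutations}\label{S}

\subsection{}\label{S1}
In this section the alphabet is $\{0,\dots,n-1\}$, and we consider only words
in which each letter occurs once in a period. Their necklaces are the $(n-1)!$
\emph{circular permutations}. Let $N_{\rm per}(n)$ be the largest size of a code
consisting of circular permutations. Deletion of the letter $0$ is injective on
a code, so
$$
N_{\rm per}(n)\le(n-2)!\,.
$$
A code is \emph{perfect} if every circular arrangement of $n-1$ distinct
letters is a descendant of exactly one of its elements. A perfect code has
$(n-2)!$ elements.

\begin{thm}\label{perm}
\begin{enumerate}
\item[(i)] We have
$N_{\rm per}(n)=\bigl(1-O(n^{-1/12}\log^3n)\bigr)(n-2)!$, with an absolute
implied constant.
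\item[(ii)] For every $n\ge3$ such that $n-1$ is prime, the circular
permutations of $n$ letters can be partitioned into $n-1$ perfect codes. In
particular, $N_{\rm per}(n)=(n-2)!$.
\end{enumerate}
\end{thm}

\subsection{}\label{S2}
To prove (i) we repeat the construction of Section~\ref{C}, with
$\sigma(u,v)=1$ if and only if $u>v$ and with $(a,r)=(1,2)$. Let
$U_1,\dots,U_n$ be independent and uniform on the real unit interval, and let
$x_k\in\{0,\dots,n-1\}$ be the rank of~$U_k$. Then $x$ is a uniformly random
permutation. Conditions (R1) and (R3) always hold. Applying~\eqref{bd} to the
$U_k$, we see as in Lemma~\ref{P5} that (R2) holds, with $\theta=1/2$, with
probability $1-O(n^{-3})$.

For $0\le t\le n$, call $x$ \emph{$t$-stable} if it satisfies the definition
in~\ref{R1} when $\xi_k$ is taken to be the indicator of $x_k<t$. Let $T$ be
the number of $k$ with $U_k<1/2$. The indicators of the events $x_k<T$ are
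independent fair bits. By the case $q=2$ of Proposition~\ref{R1}, $x$ is
$T$-stable with probability $1-O(n^{-1/12}\sqrt{\log n})$. Since $T$ is
independent of $x$, there is a fixed $t$ for which $x$ is $t$-stable with at
least the same probability. We use this $t$ to define rooted words. The set $X$
of regular rooted permutations then has at least $(1-O(\varepsilon))(n-1)!$
elements.

Lemmas~\ref{R4}, \ref{C2} and~\ref{C3} hold with the same proofs. If both $x$
and $x^{i,j,z}$ are permutations, then $z=x_i$. This was the only use of $G$ in
Lemma~\ref{C4}, so that lemma now gives $F(x)\ne F(x')$. For the same reason
the bound in Lemma~\ref{C5} holds with an absolute constant. The argument
of~\ref{C6}, with the $M$ colours $F(x)+h(u(x))$, produces a code with
$(1-O(\varepsilon))(n-1)!/n$ elements. This proves~(i).

\subsection{}\label{S3}
Let $p=n-1$ be prime. For a permutation $\pi=\pi_1\cdots\pi_p$ of
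$\{1,\dots,p\}$, the major index $\maj\pi$ is the sum of all $k<p$ with
$\pi_k>\pi_{k+1}$. We need the following theorem of Levenshtein~\cite{L2}: for
each $s\in\Z/p\Z$, every string of $p-1$ distinct elements of $\{1,\dots,p\}$
is a subsequence of exactly one $\pi$ with $\maj\pi\equiv s\pmod p$.

Each circular permutation can be written uniquely as $0\,\pi_1\cdots\pi_p$. Let
$\mathcal C_s$ consist of those with $\maj\pi\equiv s\pmod p$. Part (ii) of
Theorem~\ref{perm} is a consequence of the next statement.

\begin{prop}
Each $\mathcal C_s$ is a perfect code.
\end{prop}

\begin{proof}
Let $y$ be a circular arrangement of $n-1$ distinct letters. If $y$ contains
$0$, read it starting from~$0$. Levenshtein's theorem then shows that $y$ is a
descendant of exactly one element of $\mathcal C_s$.

If $y$ does not contain $0$, it is a descendant of $0\,\pi$ precisely when
$\pi$ is one of the $p$ strings representing~$y$. Extend such a $\pi$ with
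period~$p$. Then $\maj\pi\equiv\sum_{k=1}^pk\,\sigma(\pi_k,\pi_{k+1})\pmod p$,
which gives the well-known congruence
$$
\maj(\pi_2\cdots\pi_p\pi_1)\equiv\maj\pi-e\pmod p,\qquad
e=\sum_{k=1}^p\sigma(\pi_k,\pi_{k+1}).
$$
The number $e$ depends only on $y$, and $1\le e\le p-1$. As $p$ is prime, the
major index takes each value modulo $p$ on exactly one of the $p$ strings.
\end{proof}

We do not know for which composite values of $n-1$ a perfect code exists.

\end{document}
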